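# Rare-Event Simulation without Dominating Points: Polynomial-Time Estimation for High-Dimensional Nonsmooth Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Importance sampling for light-tailed rare events is built on dominating points. For a wide neural network with Gaussian input, these points can be exponentially many, NP-hard to find, and far from where the probability lies. We show that the probability can still be estimated to any relative accuracy in polynomial time, under a spectral condition that can be read off the weights. The result applies to sums of arbitrary Lipschitz functions of linear features, including one-hidden-layer networks and deep convolutional networks with local receptive fields. For well-conditioned networks of width $m$ it reaches probabilities of order $e^{-cm}$, and we prove that the problem is NP-hard at order $e^{-Cm}$. When the spectral condition fails, the cost is exponential only in the number of directions that must be removed to restore it. In every case the algorithm returns a finite-sample confidence interval. The main tool is a new dimension-free Poincaré inequality for nonsmooth, nonconvex perturbations of the Gaussian measure.

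## 1. Introduction

We consider the estimation of a small probability $p=P(g(X)\ge u)$, where $X$ is a standard Gaussian vector of large dimension $d$ and the response $g$ need not be concave or smooth. A leading case is the probability that input noise changes the prediction of a neural network (Webb et al. 2019, Bai et al. 2022). Another is the tail of a portfolio of piecewise linear payoffs driven by many risk factors. Crude Monte Carlo needs about $1/p$ evaluations of $g$.

The standard remedy is importance sampling (IS) from a mixture centered at the dominating points of the event (Sadowsky and Bucklew 1990). Omitting one point can ruin the variance (Glasserman and Wang 1997), and a network can have far too many to list. Bai, Huang, Lam and Zhao (2021) showed that the most significant points suffice if accuracy is measured in probability. Their theorem is asymptotic in a fixed dimension and takes those points as given. As they note, it also does not detect under-estimation at a given rarity level. The question behind their work therefore remains: when can the failure probability of a large network be computed, with a guarantee, in reasonable time?

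We answer this question for responses that are sums of Lipschitz functions of linear features. From the weights we form a positive semidefinite *curvature matrix* $M$, and we prove three things.

1. Let $\lambda$ be the tilt needed to bring $g$ to the threshold. If $\lambda\|M\|\le 1/4$, then $p$ can be estimated in polynomial time. For well-conditioned networks of width $m$ this covers probabilities down to $e^{-cm}$ (Theorem 2 and Corollary 1).
2. For any $\lambda$, the cost is exponential only in the number of directions that must be removed to restore this bound. The output includes a confidence interval that is valid even if $\lambda$ was chosen badly (Theorem 2).
3. The range in item 1 is optimal up to the constant. On one explicit family, the problem is polynomial for $p\ge e^{-m/600}$ and NP-hard at $e^{-Cm}$ (Theorem 3). In the polynomial range, IS based on dominating points is wrong by an exponential factor (Proposition 1).

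The idea is to reweight the input law by $e^{\lambda g}$ instead of shifting it, and to sample the reweighted law by a Markov chain. If $g$ were smooth with $\lambda\nabla^2g$ small, this law would be log-concave. A ReLU kink has infinite curvature, so that test fails for every $\lambda>0$. However, Gaussian noise spreads the kink out: a neuron with output weight $c$ and unit direction $w$ has *average* curvature at most $|c|ww^\top$. Theorem 1 shows that the average curvature can replace the true one. The difficulty is that the average must be taken under the reweighted law, which might itself concentrate on the kinks. A self-bounding inequality resolves this circularity.

We now relate these results to earlier work. Polynomial guarantees are known for convex events (Lovász and Vempala 2006) and for unions of polynomially many half-spaces (Karp and Luby 1983, Owen et al. 2019). Katafygiotis and Zuev (2008) and Bai, Dieker and Lam (2023) describe difficulties of mean shifts in high dimension. Recent work develops asymptotics in growing dimension and geometric refinements of tilting (Katsevich and Katsevich 2025, Li et al. 2026, Wang et al. 2026). Chatterjee and Diaconis (2018) and Beh et al. (2026) determine the sample size that a given proposal needs, and Ben Gal (2026) shows the limits of certifying a proposal from its output. Splitting is widely used on networks (Au and Beck 2001, Webb et al. 2019), but its cost depends on a mixing rate that is usually unknown. We know of no earlier polynomial guarantee for ReLU networks with exponentially many dominating points.

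On the analytic side, Theorem 1 has three predecessors. The criterion of Bakry and Émery (1985) needs a pointwise Hessian bound. General results on Lipschitz perturbations (Aida and Shigekawa 1994, Brigati and Pedrotti 2024) give constants exponential in the squared Lipschitz constant, which here means a power of $1/p$. Spectral conditions for Ising models (Bauerschmidt and Bodineau 2019, Eldan et al. 2022) correspond to the smooth activation $\log\cosh$. Our proof starts from the classical $L^2$ method, as in Helffer and Sjöstrand (1994). The algorithm combines known parts: the proximal sampler (Lee et al. 2021, Chen et al. 2022, Liang and Chen 2022), products of ratios (Jerrum et al. 1986), and separate treatment of a few large directions (Koehler et al. 2022).

Section 2 fixes the setting and Section 3 gives a motivating example. Section 4 proves the Poincaré inequality, Section 5 gives the estimation guarantees, and Section 6 proves hardness. Section 7 states what is not covered. The appendices contain the algorithms and the remaining proofs.

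## 2. Problem Setting and Existing Framework

### 2.1 Accuracy and Cost

Throughout, $X\sim N(0,I_d)$, the function $g$ is $L$-Lipschitz, and $p=P(g(X)\ge u)$. We seek $\hat p$ with
$$P(|\hat p-p|>\varepsilon p)\le\alpha. \tag{1}$$
Cost is the expected number of function evaluations. We allow exact real arithmetic and exact Gaussian and uniform variates. Our algorithms use polynomially many such operations per evaluation and need no derivatives of $g$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\bar\Phi$ for the standard normal tail. A law $\pi$ satisfies a *Poincaré inequality* with constant $C$ if $\mathrm{Var}_\pi h\le C\int|\nabla h|^2d\pi$ for all locally Lipschitz $h\in L^2(\pi)$.

### 2.2 Dominating Points and Probabilistic Efficiency

A dominating set consists of boundary points $a$ of the event whose half-spaces $\{x:\langle a,x-a\rangle\ge0\}$ minimally cover the event. The rate of $a$ is $|a|^2/2$, and the most significant points are those of least rate. The classical proposal is a mixture of the laws $N(a,I)$.

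Bai et al. (2021) call an estimator strongly probabilistically efficient if it attains (1), with $\varepsilon$ and $\alpha$ tending to zero, from a number of samples subexponential in $\log(1/p)$. We keep criterion (1), but ask for a polynomial bound that holds at finite rarity and includes the cost of all preparation.

## 3. A Motivating Example

Let $\mathcal N_m$ be the family of responses
$$g(x_0,x)=x_0+\frac1{\sqrt m}\sum_{j=1}^m|\langle w_j,x\rangle|,\qquad |w_j|=1,\quad\Big\|\sum_jw_jw_j^\top\Big\|\le2 .$$
Each is a ReLU network with $O(m)$ neurons. It is the maximum of the $2^m$ linear functions with coefficient vectors
$$a_s=\Big(1,\ m^{-1/2}\sum_js_jw_j\Big),\qquad s\in\{\pm1\}^m .$$
Hence $L\le\sqrt3$. Also $Eg(X)=\sqrt{2m/\pi}$. When the $w_j$ are orthonormal and $u>0$, the event has $2^m$ dominating points.

**Proposition 1 (Dominating points are misleading and hard to find).**

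(a) *Let $g\in\mathcal N_m$, $u\ge Eg(X)$ and $p\ge e^{-m/600}$. Consider IS from any mixture of at most $e^{m/200}$ laws $N(a,I)$ with $g(a)\ge u$, using at most $e^{m/200}$ samples. Then $\hat p\le e^{-m/20}p$ with probability at least $1-2e^{-m/1000}$.*

(b) *There is $\varepsilon_0>0$ such that, at any threshold $u>0$, approximating the rate of the most significant dominating point within a factor $1+\varepsilon_0$ is NP-hard over $\bigcup_m\mathcal N_m$.*

This does not contradict Bai et al. (2021), whose dimension is fixed. It shows that a guarantee for wide networks needs a different basis. Theorem 3 will show that every instance in part (a) can be solved in polynomial time.

## 4. The Curvature Matrix

**Definition 1 (Curvature matrix).** A *decomposition* of a Lipschitz function $g$ is a representation $g=g_0+\sum_{j=1}^Jg_j$, with a positive semidefinite matrix $H$ and matrices $A_j$, such that

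1. both functions $\frac12\langle x,Hx\rangle\pm g_0(x)$ are convex;
2. $|g_j(x)-g_j(y)|\le|A_j(x-y)|$ for all $x,y$ and all $j\ge1$.

Its *curvature matrix* is
$$M=H+\sum_{j=1}^J(A_j^\top A_j)^{1/2}.$$

Condition 1 says that $-H\preceq\nabla^2g_0\preceq H$, so affine terms cost nothing. The $g_j$ are otherwise arbitrary, and the $A_j$ may have any rank.

**Example 1 (One hidden layer).** Let $g(x)=\sum_{j=1}^mc_j\sigma(\langle w_j,x\rangle+b_j)$ with $\sigma$ any 1-Lipschitz activation. Then
$$M=\sum_j|c_j|\,\frac{w_jw_j^\top}{|w_j|},\qquad \operatorname{tr}M=\sum_j|c_j||w_j| .$$
The unperturbed input is absorbed in the $b_j$ and the noise covariance in the $w_j$. Suppose $|w_j|=1$, $|c_j|\le m^{-1/2}$, and the matrix with rows $w_j$ has norm at most $K$. Then $L\le K$ and $\|M\|\le K^2/\sqrt m$.

**Example 2 (Deep convolutional networks).** Let $g(x)=m^{-1/2}\sum_{j=1}^mg_j(x_{S_j})$. Here each $g_j$ is a 1-Lipschitz network of any depth that reads a window $S_j$ of coordinates. If each coordinate lies in at most $r$ windows, then $L\le\sqrt r$ and $\|M\|\le r/\sqrt m$.

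In both examples $\|M\|$ is smaller than the Lipschitz bound by a factor of order $\sqrt m$. The next theorem turns this gap into a mixing bound.

**Theorem 1 (Poincaré inequality from average curvature).** *Let $f$ be a Lipschitz function with curvature matrix $M$, and suppose $\theta=\|M\|<1/2$. Then the law $\pi(dx)\propto e^{f(x)-|x|^2/2}dx$ satisfies a Poincaré inequality with constant*
$$\frac{2-\theta}{2-4\theta}.$$
*In particular, the constant is at most $2$ when $\theta\le1/4$, whatever the dimension, the number of summands and the Lipschitz constant of $f$.*

*Proof of Theorem 1.* Write $f=f_0+\sum_jf_j$. Convolving each summand with a narrow Gaussian preserves the decomposition, makes $f$ smooth with bounded Hessian, and changes $f$ by a uniformly small amount. Such a change multiplies the Poincaré constant by a factor close to one. We may therefore assume this smoothness. Replacing $A_j$ by $(A_j^\top A_j)^{1/2}$, we may also assume that each $A_j$ is positive semidefinite.

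*Step 1: The divergence identity.* For a smooth, compactly supported vector field $\varphi$ with Jacobian $D\varphi$, put
$$\operatorname{div}_\pi\varphi=\operatorname{div}\varphi+\langle\nabla f-x,\varphi\rangle,$$
$$\mathcal S(\varphi)=\int\big(|\varphi|^2+\|D\varphi\|_F^2\big)d\pi,\qquad \mathcal Q(\varphi)=\int\langle\varphi,\nabla^2f\,\varphi\rangle\,d\pi .$$
Integration by parts gives $\int h\operatorname{div}_\pi\varphi\,d\pi=-\int\langle\nabla h,\varphi\rangle d\pi$. Moreover,
$$\partial_i\operatorname{div}_\pi\varphi=\operatorname{div}_\pi(\partial_i\varphi)+\big((\nabla^2f-I)\varphi\big)_i .$$
Integrating by parts twice, we obtain
$$\int(\operatorname{div}_\pi\varphi)^2d\pi=\int\big(|\varphi|^2+\operatorname{tr}[(D\varphi)^2]\big)d\pi-\mathcal Q(\varphi). \tag{2}$$
Let $B=\sup_{\varphi\ne0}|\mathcal Q(\varphi)|/\mathcal S(\varphi)$. It is finite because the Hessian is bounded. By (2),
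$$\int(\operatorname{div}_\pi\varphi)^2d\pi\le(1+B)\,\mathcal S(\varphi). \tag{3}$$

*Step 2: One summand.* Fix $j\ge1$ and write $A=A_j$. Condition 2 gives $|\langle\nabla f_j,z\rangle|\le|Az|$ for all $z$. In particular, $\nabla^2f_j$ vanishes on $\ker A$. Differentiating $\langle e^{-tA}z,\nabla^2f_j\,e^{-tA}z\rangle$ in $t$ therefore yields
$$\langle z,\nabla^2f_j\,z\rangle=2\int_0^\infty\big\langle Ae^{-tA}z,\ \nabla^2f_j\,e^{-tA}z\big\rangle\,dt. \tag{4}$$
Set $\chi_t=e^{-tA}\varphi$ and $\psi_t=A\chi_t$. Integration by parts along $\psi_t$ gives
$$\int\langle\psi_t,\nabla^2f_j\,\chi_t\rangle d\pi=-\int\langle\nabla f_j,\chi_t\rangle\operatorname{div}_\pi\psi_t\,d\pi-\int\langle\nabla f_j,(D\chi_t)\psi_t\rangle\,d\pi .$$
Pointwise, we have
$$|\langle\nabla f_j,\chi_t\rangle|\le|\psi_t|,\qquad |\langle\nabla f_j,(D\chi_t)\psi_t\rangle|\le|(D\psi_t)\psi_t|\le\tfrac12\big(|\psi_t|^2+\|D\psi_t\|_F^2\big).$$
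The Cauchy–Schwarz inequality and (3), applied to $\psi_t$, now give
$$\Big|\int\langle\psi_t,\nabla^2f_j\,\chi_t\rangle d\pi\Big|\le\Big(\sqrt{1+B}+\tfrac12\Big)\mathcal S(\psi_t).$$
Since $2\int_0^\infty A^2e^{-2tA}dt=A$, integrating over $t$ and using (4) yields
$$\Big|\int\langle\varphi,\nabla^2f_j\,\varphi\rangle d\pi\Big|\le\Big(\sqrt{1+B}+\tfrac12\Big)\int\Big(\langle\varphi,A\varphi\rangle+\operatorname{tr}\big[(D\varphi)^\top A\,D\varphi\big]\Big)d\pi. \tag{5}$$

*Step 3: Self-bounding.* By Condition 1, inequality (5) also holds for $f_0$ with $H$ in place of $A$. Its right side is linear in $A$. Summing over all summands gives $|\mathcal Q(\varphi)|\le(\sqrt{1+B}+\frac12)\,\theta\,\mathcal S(\varphi)$. Therefore
$$B\le\theta\Big(\sqrt{1+B}+\tfrac12\Big)\le\frac{\theta(3+B)}2 .$$
As $B$ is finite, $B\le3\theta/(2-\theta)<1$.

*Step 4: Duality.* For $w\in C_c^\infty$ let $\mathcal Lw=\operatorname{div}_\pi\nabla w$. The Jacobian of $\nabla w$ is symmetric, so (2) gives
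$$\int(\mathcal Lw)^2d\pi=\mathcal S(\nabla w)-\mathcal Q(\nabla w)\ge(1-B)\int|\nabla w|^2d\pi .$$
For locally Lipschitz $h\in L^2(\pi)$ with mean zero, it follows that
$$\Big|\int h\,\mathcal Lw\,d\pi\Big|=\Big|\int\langle\nabla h,\nabla w\rangle d\pi\Big|\le(1-B)^{-1/2}\|\nabla h\|_{L^2(\pi)}\|\mathcal Lw\|_{L^2(\pi)} .$$
The operator $\mathcal L$ is essentially self-adjoint on $C_c^\infty$ (Bakry et al. 2014, Corollary 3.2.2), and the kernel of its closure consists of the constants. Hence the functions $\mathcal Lw$ are dense among the mean-zero functions in $L^2(\pi)$. Letting $\mathcal Lw\to h$ gives the Poincaré inequality with constant $1/(1-B)\le(2-\theta)/(2-4\theta)$. ∎

When $M$ is too large, we condition on a few directions. For a subspace $V$, let $\Pi$ be the projection onto $V^\perp$, and put
$$M(V)=\Pi H\Pi+\sum_j(\Pi A_j^\top A_j\Pi)^{1/2}.$$
For each $v\in V$, this is a curvature matrix of the function $z\mapsto g(v+z)$ on $V^\perp$.

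**Proposition 2 (Removing the large directions).** *Fix $\lambda>0$ and start from $V=\{0\}$. While $\lambda\|M(V)\|>1/4$, add a leading eigenvector of $M(V)$ to $V$. The procedure stops with*
$$\dim V\le\min\{\operatorname{rank}M,\ 8\lambda\operatorname{tr}M\}.$$

## 5. Estimation Guarantees

### 5.1 Point Estimates and Confidence Intervals

For $\lambda>0$ define
$$\Lambda=\max\{1,\lambda L\},\qquad p_\lambda=E\,e^{-\lambda(u-g(X))_+},\qquad\kappa_\lambda=p_\lambda/p .$$
The quantity $p_\lambda$ counts hits in full and near misses at a discount. We call $\kappa_\lambda$ the *near-miss ratio*. Section 5.2 shows how to choose $\lambda$ so that it is small. Below, $\tilde O$ hides powers of $\log(2\Lambda/\varepsilon)$.

**Theorem 2 (Estimation with a finite-sample guarantee).** *Let $V$ be a subspace of dimension $k$ with $\lambda\|M(V)\|\le1/4$. Let $F$ be a measurable function that can be evaluated and satisfies $0\le F\le e^{-\lambda(u-g)_+}$. For $\varepsilon,\alpha\in(0,1/2]$, Algorithm 3 returns $\hat F$ with*
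$$P\big(|\hat F-EF(X)|>\varepsilon p_\lambda\big)\le\alpha .$$
*If $k=0$, the cost is*
$$\tilde O\big(d\,\Lambda^6\varepsilon^{-2}\log(1/\alpha)\big).$$
*If $k\ge1$, this bound is multiplied by $k(1+\Lambda^2)^k\varepsilon^{-2}$.*

Apply the theorem to $F=1\{g\ge u\}$ and to $F=e^{-\lambda(u-g)_+}$, and call the outputs $\hat p$ and $\hat p_\lambda$. With probability at least $1-2\alpha$,
$$p\in[\hat p-2\varepsilon\hat p_\lambda,\ \hat p+2\varepsilon\hat p_\lambda],\qquad 2\varepsilon\hat p_\lambda\le3\varepsilon\kappa_\lambda p. \tag{6}$$
The interval is computed from the output, and its validity requires no assumption on $\kappa_\lambda$. A poor choice of $\lambda$ shows up as a wide interval, so under-estimation does not go unnoticed. To attain (1), run the algorithm with accuracy $\varepsilon/\kappa$ for any upper bound $\kappa$ on $\kappa_\lambda$.

The general $F$ also handles multiclass misclassification, which is a union of events of our type. Divide the indicator of each event by the number of events that occur, and add the estimates (Karp and Luby 1983).

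The proof uses the tilted family
$$f=\lambda(g-u),\qquad Z_t=Ee^{tf(X)},\qquad\pi_t(dx)=Z_t^{-1}e^{tf(x)}P(dx). \tag{7}$$
If $\lambda\|M\|\le1/4$, Theorem 1 gives each $\pi_t$ with $|t|\le1$ the Poincaré constant 2. This lets us sample from $\pi_t$. It also ensures that some $\pi_t$ is a good IS proposal, as the following lemma shows.

**Lemma 1 (The Chernoff bound is tight up to a polynomial).** *Suppose $\lambda\|M\|\le1/4$, and let $Z_*=\min_{0\le t\le1}Z_t$. Then*
$$p_\lambda\le Z_*\le44\Lambda^2p_\lambda .$$
*If $\pi_1(f\ge0)\ge1/2$, then also $Z_*\le44\Lambda^2p$.*

*Proof of Lemma 1.* The first inequality holds because $\min(f,0)\le tf$ for $t\in[0,1]$. If $\pi_1(f\ge0)<1/2$, then $Z_1\le2E[e^f;f<0]\le2p_\lambda$. If $\pi_0(f\ge0)\ge1/2$, then $Z_0=1\le2p$.

In the remaining case, continuity gives $t\in(0,1]$ with $\pi_t(f\ge0)=1/2$. Let $b=\pi_t(0\le f<1)$ and $h=\min(f_+,1)$. If $b\le1/4$, then
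$$\tfrac18\le\pi_t(h=0)\,\pi_t(h=1)\le\mathrm{Var}_{\pi_t}h\le2\Lambda^2b .$$
Thus $b\ge1/(16\Lambda^2)$ whether or not $b\le 1/4$. Finally, $p\ge Z_t\,b/e$ and $16e<44$. ∎

The rest of the proof of Theorem 2 is in Appendix B.

### 5.2 Choosing the Tilt

**Proposition 3 (Bounds on the near-miss ratio).**

(a) *Suppose that some vector $v$ satisfies $g(x+sv)\ge g(x)+s$ for all $x$ and all $s\ge0$. If $p\ge e^{-\gamma}$ and $\lambda\ge2|v|(\sqrt{2\gamma}+1)$, then $\kappa_\lambda\le2$.*

(b) *If $\lambda\|M\|\le1/4$ and $u\le Eg(X)+\frac25\lambda|E\nabla g(X)|^2-2L$, then $\kappa_\lambda\le44\Lambda^2$.*

(c) *For any $g$, $\lambda$ and $\gamma$, the thresholds $u$ with $p\ge e^{-\gamma}$ and $\kappa_\lambda>2$ lie in a set of Lebesgue measure at most $10\gamma/\lambda$.*

Part (c) shows that a large near-miss ratio is exceptional even without structural assumptions. Part (b) gives our main consequence for Examples 1 and 2.

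**Corollary 1 (Wide networks).** *Fix $K\ge1$. Suppose $\|M\|\le K/\sqrt m$, $L\le K$ and $|E\nabla g(X)|\ge1/K$. For every threshold*
$$u\le Eg(X)+\frac{\sqrt m}{10K^3}-2K,$$
*criterion (1) can be attained at a cost polynomial in $d$, $m$, $1/\varepsilon$ and $\log(1/\alpha)$. At the largest of these thresholds, $p\le e^{-cm}$ for all large $m$, where $c>0$ depends only on $K$.*

*Proof of Corollary 1.* Take $\lambda=\sqrt m/(4K)$ and $V=\{0\}$. Proposition 3(b) gives $\kappa_\lambda\le44\Lambda^2$. Apply Theorem 2 with accuracy $\varepsilon/(44\Lambda^2)$. The last claim follows from the Gaussian concentration bound $P(g(X)\ge Eg(X)+s)\le e^{-s^2/(2L^2)}$. ∎

Beyond this range, Propositions 2 and 3(a) still give a guarantee at every rarity level. If $L|v|$ and $|v|\operatorname{tr}M$ are bounded, the cost at fixed accuracy is $d\,e^{O(\sqrt\gamma\log\gamma)}$ as $\gamma\to\infty$, uniformly in the width.

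## 6. A Computational Threshold in the Rarity Level

The restriction to probabilities above $e^{-cm}$ reflects a real change in the difficulty of the problem.

**Theorem 3 (Easy and hard rarity levels).**

(a) *For all large $m$, all $g\in\mathcal N_m$ and all thresholds with $p\ge e^{-m/600}$, criterion (1) can be attained at cost $\tilde O(d\,m^3\varepsilon^{-2}\log(1/\alpha))$.*

(b) *There is a constant $C$ such that approximating $p$ within a factor $e^m$ is NP-hard over the instances with $g\in\mathcal N_m$ and $p\ge e^{-Cm}$.*

*Proof of Theorem 3.* (a) We have $\|M\|\le2/\sqrt m$, so $\lambda=\sqrt m/8$ satisfies $\lambda\|M\|\le1/4$. Proposition 3(a) applies with $v$ the direction of $x_0$, because $2(\sqrt{m/300}+1)\le\sqrt m/8$ for large $m$. Thus $\kappa_\lambda\le2$. Now apply Theorem 2 with $k=0$ and $\Lambda=O(\sqrt m)$.

(b) There is $\varepsilon_1>0$ such that approximating the size of a maximum cut in a 3-regular graph within a factor $1+\varepsilon_1$ is NP-hard (Berman and Karpinski 1999). We use the standard encoding of cuts by a norm.

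Given such a graph on $m$ vertices, orient its edges. Let $w_j$ be the row of vertex $j$ in the signed incidence matrix, divided by $\sqrt3$. These are unit vectors. Their Gram matrix is one third of the graph Laplacian, so it has norm at most 2, and $g\in\mathcal N_m$. If $\mathrm{MC}\in[3m/4,3m/2]$ is the size of a maximum cut, then
$$\sigma^2:=\max_s|a_s|^2=1+\frac{4\,\mathrm{MC}}{3m}\in[2,3]. \tag{8}$$
Take $u=K\sqrt m$ for a constant $K$. The event is a union of $2^m$ half-spaces, so
$$\bar\Phi(u/\sigma)\le p\le2^m\,\bar\Phi(u/\sigma).$$
For large $m$ it follows that $p\ge e^{-K^2m}$, and that any $\hat p$ within a factor $e^m$ of $p$ satisfies
$$\Big|\frac{\log(1/\hat p)}m-\frac{K^2}{2\sigma^2}\Big|\le2 .$$
This determines $\sigma^{-2}$ to within $4/K^2$. By (8), it determines $\mathrm{MC}$ to within a factor $1+O(K^{-2})$. Choose $K$ so that this factor is below $1+\varepsilon_1$. ∎

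By Proposition 3(a), the hard instances have $\kappa_\lambda\le2$ for some $\lambda$ with $\lambda\|M\|=O(1)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm can therefore work with $1/4$ replaced by a large constant.

## 7. Future Work

Two important classes lie outside the polynomial guarantee. The first is deep networks with several wide, fully connected layers. Theorem 2 applies to them through a single summand, but $k$ can then be as large as the rank of the first layer. A version of Theorem 1 for compositions would be needed to do better. The second is sums of discontinuous functions, such as tree ensembles, since Step 2 of the proof needs bounded gradients.

We have not optimized the constants or the polynomial degrees, and we report no experiments. It remains to locate the exact threshold in Theorem 3, and to measure how many directions Proposition 2 removes in trained networks.

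## Appendix A. Algorithms

Algorithms 1 and 2 use the notation (7) and assume $\lambda\|M\|\le1/4$. The letter $C$ denotes a sufficiently large absolute constant.

**Algorithm 1 (Sampling $\pi_t$ to total variation accuracy $\delta$).** Put $\eta=1/(d\Lambda^2)$ and $\tau=\eta/(1+\eta)$. Draw $x\sim N(0,I)$. Repeat the following steps $\lceil3\eta^{-1}(\Lambda^2+\log(1/\delta))\rceil$ times, and return $x$.

1. Draw $y\sim N(x,\eta I)$ and set $c=y/(1+\eta)$.
2. Draw $x'\sim N\big(c,\ \tau(1-\frac1{2d})^{-1}I\big)$ and accept it with probability
$$\exp\Big\{t\big(f(x')-f(c)\big)-\Lambda^2\tau d-\frac{|x'-c|^2}{4\tau d}\Big\}.$$
Repeat this step until a point is accepted, and set $x=x'$.

**Algorithm 2 (Estimating $EF(X)$ to accuracy $\varepsilon$).** Put $n=\lceil2\Lambda\rceil$ and $t_i=i/n$.

1. For $i=0,\dots,n-1$, let $R_i$ be the average of $e^{f/n}$ over $N_1=\lceil Cn/\varepsilon^2\rceil$ samples from $\pi_{t_i}$.
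2. For $i=0,\dots,n$, set $\hat Z_i=\prod_{l<i}R_l$. Choose $i$ to minimize $\hat Z_i$.
3. Let $\hat\mu$ be the average of $Fe^{-t_if}$ over $N_2=\lceil C\Lambda^2/\varepsilon^2\rceil$ new samples from $\pi_{t_i}$. Return $\hat Z_i\hat\mu$.

Each sample comes from an independent run of Algorithm 1 with $\delta=1/(10(nN_1+N_2))$.

**Algorithm 3 (The full estimator).** If $k=0$, return the median of $\lceil C\log(1/\alpha)\rceil$ runs of Algorithm 2. Otherwise, return the median of that many runs of the following procedure.

1. Draw $N=\lceil C(1+\Lambda^2)^k/\varepsilon^2\rceil$ points $v_l$ in $V$ from $N(0,(1+\Lambda^2)I_k)$. Let $\omega$ be the likelihood ratio of $N(0,I_k)$ to this law.
2. For each $l$, apply Algorithm 2 on $V^\perp$ to $g(v_l+\cdot)$ and $F(v_l+\cdot)$, with accuracy $\varepsilon/4$. Let $Y_l$ be the median of $\lceil C\log N\rceil$ runs. If $V^\perp=\{0\}$, put $Y_l=F(v_l)$.
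3. Output $N^{-1}\sum_l\omega(v_l)Y_l$.

## Appendix B. Proofs

*Proof of Proposition 1.* (a) Since $g(0)=0$ and $L\le\sqrt3$, every center satisfies $|a|^2\ge u^2/3\ge0.212\,m$. Let $T$ be the union, over the centers, of the half-spaces $\{x:\langle a,x\rangle\ge\frac34|a|^2\}$. Then
$$P(T)\le e^{m/200}e^{-(9/32)(0.212)m}\le e^{-0.0546m}.$$
A draw from the mixture misses $T$ with probability at most $e^{-0.212m/32}$. Hence all samples lie in $T$, except with probability at most $e^{-0.0016m}$. The contribution to $\hat p$ of the samples in $T$ has mean at most $P(T)$. By Markov's inequality, it exceeds $e^{-m/20}p$ with probability at most $e^{-0.0029m}$.

(b) The least rate in the event is $u^2/(2\max_s|a_s|^2)$. For the networks in the proof of Theorem 3(b), equation (8) converts an approximation of this rate into an approximation of the maximum cut. ∎

*Proof of Proposition 2.* Let $e\in V^\perp$ be the added unit vector, and put $\Pi'=\Pi-ee^\top$. For a summand $A=(\Pi A_j^\top A_j\Pi)^{1/2}$ of $M(V)$, the trace of the updated summand is the nuclear norm of $A\Pi'$. This is at most
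$$\|A^{1/2}\|_F\|A^{1/2}\Pi'\|_F=\sqrt{\operatorname{tr}A\,\big(\operatorname{tr}A-\langle e,Ae\rangle\big)}\le\operatorname{tr}A-\tfrac12\langle e,Ae\rangle .$$
The trace of $\Pi H\Pi$ falls by $\langle e,He\rangle$. Each step therefore lowers $\operatorname{tr}M(V)$ by at least $\|M(V)\|/2>1/(8\lambda)$, which gives the trace bound.

For the rank bound, note that if $V$ lies in the range of $M$, then so does the range of $M(V)$. By induction, $V$ always lies in the range of $M$. ∎

We prove Theorem 2 through three lemmas. Under $\lambda\|M\|\le1/4$, Theorem 1 gives
$$0\le(\log Z_t)''=\mathrm{Var}_{\pi_t}f\le2\Lambda^2\qquad(|t|\le1). \tag{9}$$

**Lemma 2 (Sampling).** *For $t\in[0,1]$, the output of Algorithm 1 is within $\delta$ of $\pi_t$ in total variation. Its cost is $O(d\Lambda^2(\Lambda^2+\log(1/\delta)))$.*

*Proof of Lemma 2.* Let $U\sim\pi_t$ and $Y=U+\sqrt\eta\,G$, where $G$ is an independent standard Gaussian vector. Given $Y=y$, the law of $U$ is proportional to $e^{tf}N(c,\tau I)$.

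Step 2 is rejection sampling from this law. Indeed,
$$|f(x')-f(c)|\le\Lambda^2\tau d+\frac{|x'-c|^2}{4\tau d},$$
so the acceptance probability is at most one, and its product with the proposal density is proportional to the target. It is also at least $\exp\{-2-|x'-c|^2/(2\tau d)\}$. Since $E|x'-c|^2\le2\tau d$, Jensen's inequality shows that its mean is at least $e^{-3}$.

The algorithm is thus the Gibbs sampler for $(U,Y)$. Its transition operator is $\mathcal T\mathcal T^*$, where $\mathcal T\xi(x)=E\xi(x+\sqrt\eta\,G)$. For bounded $\xi$ we have $\nabla\mathcal T\xi(x)=\eta^{-1/2}E[\xi(x+\sqrt\eta\,G)G]$, so Bessel's inequality gives
$$|\nabla\mathcal T\xi(x)|^2\le\eta^{-1}\mathrm{Var}\big(\xi(Y)\mid U=x\big).$$
By the Poincaré inequality and the law of total variance,
$$\mathrm{Var}\,\mathcal T\xi(U)\le\frac2\eta\Big(\mathrm{Var}\,\xi(Y)-\mathrm{Var}\,\mathcal T\xi(U)\Big).$$
Hence $\mathcal T\mathcal T^*$ has norm at most $2/(2+\eta)\le e^{-\eta/3}$ on mean-zero functions.

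By (9), the initial density with respect to $\pi_t$ has squared $L^2(\pi_t)$ norm $Z_tZ_{-t}\le e^{2\Lambda^2}$. After $r$ iterations the total variation distance is therefore at most $e^{\Lambda^2-r\eta/3}$. ∎

**Lemma 3 (Estimation when $k=0$).** *With probability at least $7/10$, the output of Algorithm 2 is within $\varepsilon p_\lambda$ of $EF(X)$. Its cost is $\tilde O(d\Lambda^6\varepsilon^{-2})$.*

*Proof of Lemma 3.* Suppose first that all samples are exact. The Poincaré inequality gives
$$\mathrm{Var}_{\pi_t}e^{f/n}\le2(\Lambda/n)^2E_{\pi_t}e^{2f/n}\le\tfrac12E_{\pi_t}e^{2f/n},$$
so $e^{f/n}$ has relative variance at most one. The sequence $\hat Z_i/Z_{t_i}$ is thus a mean-one martingale with variance at most $(1+1/N_1)^n-1\le2n/N_1$. By Doob's inequality, with probability at least $9/10$ all its terms are within $\varepsilon/4$ of one.

By (9), the minimum of $Z_t$ over the grid is at most $e^{1/4}Z_*$. On the preceding event, the selected index therefore satisfies
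$$Z_{t_i}\le3Z_*\le132\Lambda^2p_\lambda,$$
where the second inequality is Lemma 1.

The function $Fe^{-t_if}$ takes values in $[0,1]$. Given the selected index, $Z_{t_i}\hat\mu$ has mean $EF(X)\le p_\lambda$ and variance at most $Z_{t_i}p_\lambda/N_2$. By Chebyshev's inequality, it is within $\varepsilon p_\lambda/2$ of its mean with probability at least $9/10$. On both events, $\hat Z_i\hat\mu$ is within $\varepsilon p_\lambda$ of $EF(X)$.

Coupling the outputs of Algorithm 1 to exact samples adds at most $1/10$ to the failure probability. There are $O(\Lambda^2/\varepsilon^2)$ samples, so Lemma 2 gives the cost. ∎

**Lemma 4 (Integrating the removed directions).** *Let $\rho$ be the standard Gaussian density on $\mathbb R^k$, and let $\omega$ be as in Algorithm 3. If $s>0$ and $\log s$ is $\Lambda$-Lipschitz, then*
$$\omega(v)s(v)\le e\,(1+\Lambda^2)^k\int s\rho\qquad\text{for all }v .$$

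*Proof of Lemma 4.* Let $v_0$ be the projection of $v$ onto the ball of radius $\Lambda$, and let $r=|v-v_0|$. Using the Lipschitz bound, the symmetry $z\mapsto-z$, and $\Lambda|z|\le(1+\Lambda^2|z|^2)/2$, we get
$$\int s\rho\ \ge\ s(v)e^{-\Lambda r}\int e^{-\Lambda|z|}\rho(v_0+z)\,dz\ \ge\ s(v)e^{-\Lambda r}\rho(v_0)\,e^{-1/2}\Big(\frac{2\pi}{1+\Lambda^2}\Big)^{k/2}.$$
Since $\rho(v)=\rho(v_0)e^{-\Lambda r-r^2/2}$, this gives
$$\frac{s(v)\rho(v)}{\int s\rho}\le e^{(1-r^2)/2}\Big(\frac{1+\Lambda^2}{2\pi}\Big)^{k/2}.$$
Also $|v|^2\le(\Lambda+r)^2\le(1+\Lambda^2)(1+r^2)$. The proposal density at $v$ is therefore at least $(2\pi(1+\Lambda^2))^{-k/2}e^{-(1+r^2)/2}$. Dividing the two bounds proves the claim. ∎

*Proof of Theorem 2.* For $k=0$, use Lemma 3 and the usual amplification by medians.

For $k\ge1$, let $y(v)$ and $s(v)$ be the conditional means of $F(X)$ and $e^{-\lambda(u-g(X))_+}$, given that the projection of $X$ on $V$ equals $v$. Then $0\le y\le s$, the function $\log s$ is $\Lambda$-Lipschitz, and $\int s\rho=p_\lambda$.

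By Lemma 4, the variables $\omega(v_l)y(v_l)$ and $\omega(v_l)s(v_l)$ have variance at most $e(1+\Lambda^2)^kp_\lambda^2$. With probability at least $9/10$, their averages are within $\varepsilon p_\lambda/2$ of $EF(X)$ and $p_\lambda$, respectively.

Each conditional problem has curvature matrix $M(V)$, so Lemma 3 applies to it. With probability at least $9/10$, we have $|Y_l-y(v_l)|\le\varepsilon s(v_l)/4$ for all $l$. On both events, the total error is at most
$$\frac\varepsilon2\,p_\lambda+\frac\varepsilon4\Big(1+\frac\varepsilon2\Big)p_\lambda\le\varepsilon p_\lambda .$$
The final median reduces the failure probability to $\alpha$. Each run calls Algorithm 2 $O(N\log N)$ times, which gives the stated cost. ∎

*Proof of Proposition 3.* We have $p_\lambda=\int_0^\infty\lambda e^{-\lambda s}P(g(X)\ge u-s)\,ds$. Hence $\kappa_\lambda\le2$ whenever
$$P(g(X)\ge u-s)\le e^{\lambda s/2}p\qquad\text{for all }s>0. \tag{10}$$

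(a) Write $p=\bar\Phi(\beta)$, so that $\beta\le\sqrt{2\gamma}$. By the assumption on $v$ and the Neyman–Pearson lemma,
$$P(g(X)\ge u-s)\le P(g(X+sv)\ge u)\le\bar\Phi(\beta-s|v|).$$
The normal hazard rate is increasing, and at $b\ge0$ it is at most $b+1$. The right side is therefore at most $p\exp\{s|v|(\sqrt{2\gamma}+1)\}$, which gives (10).

(b) Put $G(y)=Eg(X+y)$ and $G_j(y)=Eg_j(X+y)$, and take each $A_j$ positive semidefinite. For constant vectors $\chi$ and $\psi=A_j\chi$, Gaussian integration by parts gives
$$|\langle\psi,\nabla^2G_j(y)\chi\rangle|=\big|E\big[\langle\nabla g_j(X+y),\chi\rangle\langle\psi,X\rangle\big]\big|\le|\psi|^2 .$$
Identity (4), applied to $G_j$, then gives $|\langle z,\nabla^2G_jz\rangle|\le\langle z,A_jz\rangle$. Together with Condition 1, this shows that $\|\nabla^2G\|\le\|M\|$.

Let $a=\nabla G(0)=E\nabla g(X)$. Shifting the Gaussian by $y$ and applying Jensen's inequality,
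$$\log Ee^{\lambda g(X)}\ge\lambda G(y)-\tfrac12|y|^2\ge\lambda Eg(X)+\lambda\langle a,y\rangle-\tfrac58|y|^2 .$$
Take $y=\frac45\lambda a$. By convexity of the cumulant generating function,
$$E_{\pi_1}g\ge\lambda^{-1}\log Ee^{\lambda g(X)}\ge Eg(X)+\tfrac25\lambda|a|^2\ge u+2L .$$
Since $\mathrm{Var}_{\pi_1}g\le2L^2$, Chebyshev's inequality gives $\pi_1(g\ge u)\ge1/2$. Lemma 1 now gives $p_\lambda\le Z_*\le44\Lambda^2p$.

(c) The function $\ell(u)=-\log P(g(X)\ge u)$ is nonnegative and nondecreasing. Suppose $\ell(u)\le\gamma$ and $\kappa_\lambda>2$. Then (10) fails, so $u$ is the right endpoint of an interval of some length $s$ over which $\ell$ increases by more than $\lambda s/2$. Any disjoint family of such intervals has total length at most $2\gamma/\lambda$. By Vitali's covering lemma, the fivefold enlargements of one such family cover all these thresholds. ∎
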